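\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\artanh}{artanh}
\setlist[enumerate]{leftmargin=25pt,itemsep=0pt,topsep=3pt,label=\textnormal{(\roman*)}}

\title{\bf\large The Wolff--Denjoy theorem for stationary iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

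\begin{document}
\maketitle

\begin{abstract}
We prove the Wolff--Denjoy theorem for random compositions of holomorphic maps. The right iterated function system generated by an integrable stationary sequence of holomorphic self-maps of the unit disc converges almost surely to a constant in the closed disc, unless all the maps are automorphisms. No contraction on average, compactness, or independence is required, and nor is the linear rate of escape assumed in the theorems of Karlsson and of Gou\"ezel and Karlsson. The integrability hypothesis is sharp. We characterise the limit as Wolff did for a single map, and we extend the theorems of Heins on hyperbolic Riemann surfaces in the same way. These results come from a convergence theorem for random semicontractions of proper geodesic spaces, which also applies to Gromov hyperbolic spaces and strongly pseudoconvex domains.
\end{abstract}

\section{Introduction}

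This paper determines the limiting behaviour of iterated function systems of holomorphic maps whose generators are chosen by a stationary random process. We write $\omega_X$ for the hyperbolic distance on a hyperbolic Riemann surface $X$, and $\omega$ for that on the unit disc $\D$, normalised by $\omega(0,z)=\artanh|z|$. The space $\Hol(X,X)$ of holomorphic self-maps and its subset $\Aut(X)$ of automorphisms carry the compact-open topology, and convergence of maps always means uniform convergence on compact sets.

A sequence $\{f_n\}$ of self-maps of $X$ generates the \emph{right} and \emph{left iterated function systems}
\[
R_n=f_1\circ f_2\circ\dots\circ f_n\quad\text{and}\quad L_n=f_n\circ f_{n-1}\circ\dots\circ f_1.
\]
When $X=\D$ and every $f_n$ is the same map $f\notin\Aut(\D)$, the Wolff--Denjoy theorem says that these sequences converge to a constant in $\overline\D$ (see \cite{Ab2022}). Much of the theory of iterated function systems asks how far this conclusion survives when the maps vary. For arbitrary sequences it fails, so the maps have been required to take values in a Bloch domain \cite{AbCh2022,BCMN2004}, to be close to a single map \cite{AbCh2022,ChSh2019}, or to generate a relatively compact semigroup, as in the theorem of Kuznetsov \cite{Ku2007} and its generalisation by Abate and Short \cite[Theorem~K]{AbSh2026}.

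Here we impose none of these restrictions and ask instead that the maps be chosen by a rule that does not change with time. A sequence $\{f_n\}$ of random elements of $\Hol(X,X)$ is \emph{stationary} if $(f_2,f_3,\dots)$ has the same law as $(f_1,f_2,\dots)$, and it is \emph{ergodic} if also each shift-invariant event has probability $0$ or $1$. It is \emph{integrable} if
\[
\E\,\omega_X\bigl(z,f_1(z)\bigr)<+\infty
\]
for one point $z$, and therefore for all $z$. For instance, independent and identically distributed choices from a finite set of maps have all three properties. For an integrable ergodic sequence, Kingman's theorem shows that $\omega_X(z,R_n(z))/n$ converges almost surely and in mean to a constant $\lambda\geq0$, called the \emph{drift}.

Convergence of $\{R_n\}$ is well understood in two opposite situations. If the drift is positive, then $\{R_n\}$ converges to a boundary point of $\D$. This is due to Karlsson \cite{Ka2003}, and it is also a consequence of the random Wolff--Denjoy theorem of Gou\"ezel and Karlsson \cite{GoKa2020}. If the Lipschitz constants of the maps contract on average, then $\{R_n\}$ converges to an interior point \cite{DiFr1999,El1990}. The latter condition fails for all finite Blaschke products, whose hyperbolic Lipschitz constant is $1$. For those, Gonz\'alez-Tokman and Quas \cite{GTQu2021} and Gonz\'alez-Tokman and Oldfield \cite{GTOl2025} obtained interior limits under expansion hypotheses on the circle; see also \cite{GTOl2026} for the transition between that regime and synchronisation. There are further results for independent M\"obius transformations \cite{AmWa2000,Br2003,Fu1963}, which rely on the group structure. We know of no earlier convergence theorem for general holomorphic maps with zero drift, a case that for a single map already includes all parabolic iteration.

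We now state our results, first for the disc and then for other spaces.

\subsection{The unit disc}

Our principal result is the following theorem.

\begin{thm}\label{A}
Let $\{f_n\}$ be an integrable stationary sequence in $\Hol(\D,\D)$. Then, almost surely, either every $f_n$ is an automorphism or $R_n=f_1\circ f_2\circ\dots\circ f_n$ converges to a constant in $\overline\D$.
\end{thm}

A constant sequence gives the classical theorem for maps that are not automorphisms. In the random setting it is not enough to exclude elliptic automorphisms, since hyperbolic automorphisms with a common axis can make $R_n(0)$ perform a simple random walk along that axis. The moment condition cannot be weakened at all, even for independent Blaschke products.

\begin{thm}\label{B}
Let $\nu$ be a probability measure on $[0,+\infty)$ with infinite mean. There is an independent and identically distributed sequence $\{f_n\}$ of Blaschke products of degree $3$ such that $\omega(0,f_n(0))$ has law $\nu$ and, almost surely, $\{R_n(0)\}$ accumulates at both $1$ and $-1$.
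\end{thm}

Theorems~\ref{A} and~\ref{B} are proved in Sections~\ref{s5} and~\ref{s7}.

The Wolff point of a single map is either its interior fixed point or its only boundary fixed point with angular derivative at most $1$. The limit in Theorem~\ref{A} has a parallel description. For $k\leq n$ we write
\[
R_{k,n}=f_{k+1}\circ f_{k+2}\circ\dots\circ f_n,
\]
where $R_{n,n}$ is the identity. At a point $\sigma\in\partial\D$, the symbols $f(\sigma)$ and $f'(\sigma)$ denote angular limits. At a point $z\in\D$, the \emph{hyperbolic distortion} of $f$ is $f^\#(z)=|f'(z)|(1-|z|^2)/(1-|f(z)|^2)$.

\begin{thm}\label{C}
Let $\{f_n\}$ be an integrable ergodic sequence in $\Hol(\D,\D)$ with drift $\lambda$, such that $f_1\notin\Aut(\D)$ with positive probability. Let $\tau_k=\lim_n R_{k,n}$. Then one of the following statements holds with probability $1$.
\begin{enumerate}
\item Each $\tau_k$ lies in $\D$, we have $f_k(\tau_k)=\tau_{k-1}$, and, for all $z\in\D$,
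\[
\limsup_{n\to\infty}\frac1n\log\omega\bigl(R_n(z),\tau_0\bigr)\leq\E\log f_1^\#(\tau_1)<0.
\]
\item Each $\tau_k$ lies in $\partial\D$, we have $f_k(\tau_k)=\tau_{k-1}$, the derivative $f_k'(\tau_k)$ is finite, and
\[
\E\log|f_1'(\tau_1)|=-2\lambda\leq 0.
\]
\end{enumerate}
Conversely, suppose that $\{(f_k,\sigma_k)\}$ is ergodic and $f_k(\sigma_k)=\sigma_{k-1}$, where either $\sigma_k\in\D$ almost surely, or else $\sigma_k\in\partial\D$ almost surely, $f_k'(\sigma_k)$ is finite, and $\E\log|f_1'(\sigma_1)|\leq0$. Then $\sigma_k=\tau_k$ almost surely.
\end{thm}

Thus each such sequence is \emph{elliptic} (case (i)), \emph{hyperbolic} (case (ii) with $\lambda>0$), or \emph{parabolic} (case (ii) with $\lambda=0$). For finite Blaschke products, the points $\tau_k$ in case (i) are the random fixed points studied in \cite{GTOl2025,GTOl2026,GTQu2021}.

The converse allows one to find the limit in examples. Consider the self-maps
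\[
f_n(w)=A_nw+B_n-1/w
\]
of the upper half-plane, where $\{(\log A_n,B_n)\}$ is any bounded ergodic sequence in $\mathbb R^2$. After transfer to the disc, the angular derivative at the common fixed point $\infty$ is $1/A_n$. Hence $R_n\to\infty$ almost surely if and only if $\E\log A_1\geq0$, and the system is parabolic when $\E\log A_1=0$.

Left iterated function systems cannot be expected to converge almost surely, as random constant maps show. Reversing time gives the appropriate statement for them.

\begin{cor}\label{D}
Under the hypotheses of Theorem~\ref{C}, there is a probability measure $\mu$ on $\overline\D$ such that the law of $L_n(z)$ converges weakly to $\mu$ for every $z\in\D$.
\end{cor}

We prove Theorem~\ref{C} in Section~\ref{s6} and Corollary~\ref{D} in Section~\ref{s5}.

\subsection{Riemann surfaces and metric spaces}

Heins \cite{He1941,He1988} carried the Wolff--Denjoy theorem over to hyperbolic Riemann surfaces. The next theorem is the random form of his results. A sequence of self-maps of $X$ is \emph{compactly divergent} if the images of each compact set eventually avoid each compact set.

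\begin{thm}\label{E}
Let $X$ be a hyperbolic Riemann surface and let $\{f_n\}$ be an integrable stationary sequence in $\Hol(X,X)$. Almost surely, at least one of the following holds.
\begin{enumerate}
\item Every $f_n$ is a covering map.
\item The sequence $\{R_n\}$ converges to a constant in $X$.
\item The sequence $\{R_n\}$ is compactly divergent.
\end{enumerate}
If $X$ is a domain in a compact Riemann surface, and $\partial X$ consists of finitely many disjoint Jordan curves and points, then \textnormal{(iii)} can be replaced by convergence to a constant in $\partial X$.
\end{thm}

Theorems~\ref{A} and~\ref{E} have a common metric source. Let $(X,d)$ be a geodesic metric space that is \emph{proper}, meaning that closed balls are compact. Fix $o\in X$ and write $\|x\|=d(o,x)$. A \emph{semicontraction} is a $1$-Lipschitz self-map of $X$, and stationarity and integrability are defined for semicontractions as above. We call a semicontraction $f$ \emph{exponentially strict} if there are $b>0$ and $c\in(0,1)$ such that
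\begin{equation}\label{strict}
d\bigl(f(x),f(y)\bigr)\leq\bigl(1-ce^{-b\|x\|}\bigr)\,d(x,y)\quad\text{whenever $d(x,y)\leq1$.}
\end{equation}
The \emph{exponent} $b$ may be as large as we please. Every holomorphic self-map of a hyperbolic Riemann surface is either a covering map or exponentially strict (Lemma~\ref{holstrict}).

For $a>0$, define the \emph{Floyd distance}
\[
\rho_a(x,y)=\inf_\gamma\int_\gamma e^{-a\|\cdot\|}\,ds,
\]
where $\gamma$ ranges over rectifiable curves from $x$ to $y$ (compare \cite{Fl1980,Ka2003}). It satisfies $\rho_a\leq d$ and induces the topology of $X$. Let $\overline X_a$ be the completion of $(X,\rho_a)$.

\begin{thm}\label{F}
Let $\{f_n\}$ be an integrable stationary sequence of semicontractions of a proper geodesic space $X$. Almost surely, if some $R_n$ is exponentially strict, then $\{R_n\}$ converges to a constant in $\overline X_a$ for every $a>0$.
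\end{thm}

The constants $b$ and $c$ are allowed to be random, with no moment conditions. When $X$ is Gromov hyperbolic and $a$ is small, $\overline X_a$ is the Gromov compactification \cite[Chapter~4]{BHK2001}. Theorem~\ref{F} is therefore a random counterpart of Beardon's Wolff--Denjoy theorem for strict contractions \cite{Be1990}. Karlsson \cite{Ka2003} proved convergence in Floyd compactifications when the drift is positive, in which case no strictness is needed.

We record one consequence in several variables, where $\kappa_\Omega$ is the Kobayashi metric and $\delta(z)$ is the Euclidean distance from $z$ to $\partial\Omega$.

\begin{cor}\label{G}
Let $\Omega\subset\C^N$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $\{f_n\}$ be a stationary sequence in $\Hol(\Omega,\Omega)$ that is integrable for the Kobayashi distance. Almost surely, if one of the maps $f=f_n$ satisfies
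\begin{equation}\label{kob}
\kappa_\Omega\bigl(f(z);df_z(v)\bigr)\leq\bigl(1-c\,\delta(z)^b\bigr)\kappa_\Omega(z;v)\quad\text{for all $z\in\Omega$ and $v\in\C^N$,}
\end{equation}
for some $b,c>0$, then $\{R_n\}$ converges to a constant in $\overline\Omega$.
\end{cor}

In the ball, \eqref{kob} holds for every map that strictly decreases $\kappa_\Omega$ and extends holomorphically across the sphere (Remark~\ref{ball}). We do not know whether strict decrease alone suffices in Corollary~\ref{G} when $N\geq2$.

The proof of Theorem~\ref{F} occupies Sections~\ref{s2} to~\ref{s4}. We join the points $R_n(o)$ to form a path. Consider any measure of the size of a path that is subadditive, grows at most linearly, and is not increased by semicontractions. Stationarity implies that applying further maps from the sequence can take very little of this size away from suitable distant parts of our path. If size means length, then in the disc this argument gives only $\int(1-|z|)\,|dz|<+\infty$, which still allows the path to spiral towards the circle. The main new step is to construct a size that always drops by a definite amount when a path travels a definite distance along the boundary.

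\section{Exponentially strict semicontractions}\label{s2}

Until the end of Section~\ref{s4}, $X$ is a proper geodesic space with more than one point. By a \emph{path} we mean a $1$-Lipschitz map $\gamma\colon[0,T]\to X$, and we call $T$ its \emph{duration}. If $f$ is a semicontraction, then $f\circ\gamma$ is a path of the same duration; we never reparametrise. The metric speed $|\gamma'|$ exists almost everywhere, the length of $\gamma$ is $\ell(\gamma)=\int_0^T|\gamma'|\,dt$, and $ds=|\gamma'|\,dt$.

Part (iii) of the next lemma quantifies the familiar fact that a geodesic whose ends are far apart in the Floyd distance must pass near $o$ (see \cite{Ka2003}).

\begin{lemma}\label{basic}
Let $f$ be a semicontraction that satisfies \eqref{strict}.
\begin{enumerate}
\item For any semicontraction $g$, both $g\circ f$ and $f\circ g$ are exponentially strict.
\item For any path $\gamma$, we have $\ell(\gamma)-\ell(f\circ\gamma)\geq c\int_\gamma e^{-b\|\cdot\|}\,ds$.
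\item Let $a>0$ and $p=1+2b/a$. There is $c'>0$ such that
\begin{equation}\label{defect}
d(x,y)-d\bigl(f(x),f(y)\bigr)\geq c'\rho_a(x,y)^p\quad\text{for all $x,y\in X$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $g\circ f$. For $f\circ g$, apply \eqref{strict} to $g(x)$ and $g(y)$, and use $\|g(x)\|\leq\|g(o)\|+\|x\|$.

(ii) By \eqref{strict}, we have $|(f\circ\gamma)'|\leq(1-ce^{-b\|\gamma\|})|\gamma'|$ almost everywhere. Now integrate.

(iii) Let $\gamma$ be a unit speed geodesic from $x$ to $y$, and let $w=e^{-a\|\cdot\|/2}$. The geodesic spends time at most $2r$ in the ball $\{\|\cdot\|\leq r\}$, so
\[
\int_\gamma w\,ds\leq\int_0^\infty 2r\cdot\frac a2e^{-ar/2}\,dr=\frac4a.
\]
H\"older's inequality for the measure $w\,ds$ gives
\[
\rho_a(x,y)^p\leq\Bigl(\int_\gamma w^2\,ds\Bigr)^p\leq\Bigl(\frac4a\Bigr)^{p-1}\int_\gamma w^{p+1}\,ds\leq\Bigl(\frac4a\Bigr)^{p-1}\int_\gamma e^{-b\|\cdot\|}\,ds.
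\]
Since $\ell(\gamma)=d(x,y)$ and $\ell(f\circ\gamma)\geq d(f(x),f(y))$, the result follows from (ii).
\end{proof}

\section{The cost of a path}\label{s3}

There is no randomness in this section. Fix $p\geq1$, and let
\[
\Lambda=2^{p+6},\qquad m_j=\Lambda^j,\qquad r_j=16^j\qquad(j\geq1).
\]
We write $|A|$ for the Lebesgue outer measure of $A\subset\mathbb R$.

\begin{definition}\label{cost}
For a path $\gamma\colon[0,T]\to X$, let
\begin{equation}\label{Phi}
\Phi_j(\gamma)=\inf_F\Bigl(m_j\,\#F+\int_0^T\min\Bigl\{1,\frac{d(\gamma(t),F)}{r_j}\Bigr\}\,dt\Bigr),
\end{equation}
where $F$ ranges over the finite subsets of $X$, and $d(x,\varnothing)=+\infty$. The \emph{cost} of $\gamma$, with parameter $p$, is
\[
\Phi(\gamma)=\sum_{j=1}^\infty2^{-j}\Phi_j(\gamma).
\]
\end{definition}

The expression \eqref{Phi} is borrowed from the facility location problem with penalties in combinatorial optimisation (see \cite{CKMN2001}). One pays $m_j$ for each facility $q\in F$, and each point of the path either pays to reach its nearest facility or pays a fixed penalty.

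The infimum is attained. Indeed, the empty set gives the value $T$, so we need only consider sets of at most $T/m_j$ points, all lying in the compact set of points within distance $r_j$ of the path.

\begin{lemma}\label{props}
The cost has the following properties, as does each $\Phi_j$.
\begin{enumerate}
\item If $\gamma$ has duration $T$, then $0\leq\Phi(\gamma)\leq T$.
\item If $f$ is a semicontraction, then $\Phi(f\circ\gamma)\leq\Phi(\gamma)$.
\item If $\gamma$ is the concatenation of $\gamma_1$ and $\gamma_2$, then $\Phi(\gamma)\leq\Phi(\gamma_1)+\Phi(\gamma_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test \eqref{Phi} with the empty set for (i), with the image under $f$ of a minimiser for (ii), and with the union of two minimisers for (iii).
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{key}
Let $a>0$, and let $f$ be a semicontraction that satisfies \eqref{defect} for our fixed $p$ and some $c'>0$. For each $\varepsilon>0$ there is $r>0$ with the following property. If $\gamma\colon[0,T]\to X$ is a path with $\|\gamma(t)\|>r$ for all $t$, and
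\[
\Phi(\gamma)-\Phi(f\circ\gamma)\leq1,
\]
then $\rho_a(\gamma(0),\gamma(t))\leq\varepsilon$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_a$, and let $\gamma$ be any path with $\Phi(\gamma)-\Phi(f\circ\gamma)\leq1$. For each $j$ choose a minimiser $F_j$ for $\Phi_j(\gamma)$, and let
\[
S_j=\{t: d(\gamma(t),F_j)<r_j\}.
\]
For $t\in S_j$, let $\pi_j(t)$ be the point of $F_j$ nearest to $\gamma(t)$ in the distance $d$, with ties broken by a fixed ordering of $F_j$. The Borel sets $\pi_j^{-1}(q)$, for $q\in F_j$, partition $S_j$; we call $\pi_j^{-1}(q)$ the \emph{cell} of $q$.

\medskip\noindent\emph{Step 1: few points are far from their facility in the Floyd distance.} Let
\[
B_j=\bigl\{t\in S_j:\rho\bigl(\gamma(t),\pi_j(t)\bigr)>2^{-j}\bigr\}.
\]
All the differences $\Phi_j(\gamma)-\Phi_j(f\circ\gamma)$ are nonnegative, so the $j$-th one is at most $2^j$. We test $\Phi_j(f\circ\gamma)$ with the set $f(F_j)$. Outside $S_j$ the integrand for $\gamma$ equals $1$, and on $S_j$ it equals $d(\gamma(t),\pi_j(t))/r_j$. Hence \eqref{defect} gives
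\[
2^j\geq\Phi_j(\gamma)-\Phi_j(f\circ\gamma)\geq\frac{c'}{r_j}\int_{S_j}\rho\bigl(\gamma(t),\pi_j(t)\bigr)^p\,dt\geq c'\,2^{-j(p+4)}|B_j|.
\]
That is, $|B_j|\leq2^{-j}m_j/c'$. So there is $j_0$, depending only on $p$ and $c'$, such that
\begin{equation}\label{bad}
|B_j|+|B_{j+1}|<m_j\quad\text{for $j\geq j_0$.}
\end{equation}

\medskip\noindent\emph{Step 2: consequences of minimality.} Let
\[
I_j=\{t:\|\gamma(t)\|\leq r_j/8\}\quad\text{and}\quad G_j=\{q\in F_j:\|q\|\leq r_j\}.
\]
Call the index $j$ \emph{vacant} if no $q\in F_j$ has $\|q\|<r_j/2$. All large $j$ are vacant, because $F_j$ is empty when $m_j>T$. We make three observations.
\begin{enumerate}[label=(\alph*)]
\item \emph{The cell of each $q\in G_j$ has measure at least $m_j$ and lies in $I_{j+1}$.} Deleting $q$ from $F_j$ saves $m_j$, and it increases the integrand in \eqref{Phi} only on the cell of $q$, and there by at most $1$. This proves the first assertion. On the cell we have $\|\gamma(t)\|\leq2r_j=r_{j+1}/8$, which proves the second.
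\item \emph{If $j$ is vacant, then $|I_j|\leq4m_j$.} On $I_j$ the integrand is at least $3/8$. Adding $o$ to $F_j$ costs $m_j$, lowers the integrand on $I_j$ to at most $1/8$, and raises it nowhere.
\item \emph{If $j$ is not vacant, then $I_j\subseteq S_j$ and $\pi_j(I_j)\subseteq G_j$.} For $t\in I_j$ we have $d(\gamma(t),F_j)<5r_j/8$, and so $\|\pi_j(t)\|<3r_j/4$.
\end{enumerate}

\medskip\noindent\emph{Step 3: for $j\geq j_0$, the set $G_j$ is covered by at most $4\Lambda$ closed $\rho$-balls of radius $3\cdot2^{-j}$.} Let $J\geq j$ be the least integer such that $J+1$ is vacant. By (a) and (b),
\[
m_J\,\#G_J\leq|I_{J+1}|\leq4m_{J+1},
\]
so $\#G_J\leq4\Lambda$. Suppose that $j\leq i<J$ and $q\in G_i$. By (a) and \eqref{bad}, the cell of $q$ contains a point $t\in I_{i+1}$ outside $B_i\cup B_{i+1}$. Since $i+1$ is not vacant, (c) shows that $q'=\pi_{i+1}(t)$ is defined and lies in $G_{i+1}$. Moreover,
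\[
\rho(q,q')\leq\rho\bigl(q,\gamma(t)\bigr)+\rho\bigl(\gamma(t),q'\bigr)\leq2^{-i}+2^{-i-1}.
\]
Summing over $i$, we see that each point of $G_j$ is within $\rho$-distance $3\cdot2^{-j}$ of a point of $G_J$.

\medskip\noindent\emph{Step 4: conclusion.} Let $u(t)=\rho(\gamma(0),\gamma(t))$. This function is Lipschitz, and $|u'(t)|\leq e^{-a\|\gamma(t)\|}$ almost everywhere. Therefore, for each Borel set $Z\subseteq[0,T]$,
\begin{equation}\label{image}
|u(Z)|\leq\int_Ze^{-a\|\gamma(t)\|}\,dt.
\end{equation}
For $j>j_0$ let $A_j=I_j\setminus I_{j-1}$. Put $Z_j=A_j$ if $j$ is vacant, and $Z_j=A_j\cap B_j$ otherwise. In both cases $|Z_j|\leq4m_j$, by (b) and \eqref{bad}. By (c) and Step~3, the set $\gamma(A_j\setminus Z_j)$ is covered by at most $4\Lambda$ closed $\rho$-balls of radius $4\cdot2^{-j}$. So $u(A_j\setminus Z_j)$ is covered by at most $4\Lambda$ intervals of length $8\cdot2^{-j}$. Applying \eqref{image} to $Z_j$, we obtain
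\[
|u(A_j)|\leq32\Lambda\,2^{-j}+4\Lambda^j\exp\bigl(-16^{j-1}a/8\bigr).
\]
The right-hand side is summable and does not depend on $\gamma$. Choose $j_1>j_0$ so that its sum over $j\geq j_1$ is at most $\varepsilon$, and let $r=r_{j_1-1}/8$. If $\|\gamma(t)\|>r$ for all $t$, then the sets $A_j$ with $j\geq j_1$ cover $[0,T]$, so $|u([0,T])|\leq\varepsilon$. Since $u([0,T])$ is an interval containing $0$, the proof is complete.
\end{proof}

\section{Convergence of stationary systems of semicontractions}\label{s4}

In this section we prove Theorem~\ref{F}. Let $\{f_n\}$ be an integrable stationary sequence of semicontractions of $X$. The semicontractions form a Polish space, so by Kolmogorov's extension theorem we can assume that $f_n$ is defined for all $n\in\mathbb Z$.

For each $y\in X$ choose a unit speed geodesic from $o$ to $y$. Since $X$ is proper, the Kuratowski--Ryll-Nardzewski selection theorem allows us to make this choice a Borel function of $y$. Fix $x\in X\setminus\{o\}$, and let $\gamma_n$ be the path that follows the chosen geodesics from $o$ to $x$, back to $o$, and then to $f_{n+1}(o)$. Its duration $2\|x\|+\|f_{n+1}(o)\|$ has finite mean.

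For $k\leq i$, the path $R_{k,i}\circ\gamma_i$ runs from $R_{k,i}(o)$, through $R_{k,i}(x)$, to $R_{k,i+1}(o)$. For $k\leq n$ and $m\geq1$, let $\Gamma_k(n,m)$ be the concatenation of these paths for $n\leq i<n+m$. If $K,n\geq0$, then
\begin{equation}\label{shift}
R_{-K,0}\circ\Gamma_0(n,m)=\Gamma_{-K}(n,m),\quad\text{and this path has the same law as $\Gamma_0(n+K,m)$.}
\end{equation}
The lengths and costs of these paths are measurable, because length is a supremum over countably many partitions, and in \eqref{Phi} we can restrict $F$ to a countable dense subset of $X$.

\begin{lemma}\label{length}
For each $K\geq1$, almost surely,
\[
\sum_{n=0}^\infty\bigl(\ell(R_{0,n}\circ\gamma_n)-\ell(R_{-K,n}\circ\gamma_n)\bigr)<+\infty.
\]
\end{lemma}

\begin{proof}
The terms are nonnegative. By \eqref{shift}, the $n$-th term has mean $l_n-l_{n+K}$, where $l_n=\E\,\ell(R_{0,n}\circ\gamma_n)<+\infty$. So the mean of the sum is at most $l_0+\dots+l_{K-1}$.
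\end{proof}

Cost is only subadditive, so it requires a different argument.

\begin{lemma}\label{loss}
Let $\Phi$ be the cost with any parameter $p$, let $K\geq1$, and let
\[
\Delta(n,m)=\Phi\bigl(\Gamma_0(n,m)\bigr)-\Phi\bigl(R_{-K,0}\circ\Gamma_0(n,m)\bigr)\geq0.
\]
Then $\liminf_{n\to\infty}\liminf_{m\to\infty}\Delta(n,m)=0$ almost surely.
\end{lemma}

\begin{proof}
Let $\varphi(n,m)=\E\,\Phi(\Gamma_0(n,m))$. By Lemma~\ref{props} and \eqref{shift}, this is finite and nonincreasing in $n$, and
\begin{equation}\label{subadd}
\varphi(n,m+M)\leq\varphi(n,m)+\varphi(n+m,M),\qquad\E\,\Delta(n,m)=\varphi(n,m)-\varphi(n+K,m).
\end{equation}
Let $\alpha$ be the infimum of $\varphi(n,m)/m$ over all $n\geq0$ and $m\geq1$. Given $\eta>0$, choose $n_0$ and $m$ with $\varphi(n_0,m)\leq(\alpha+\eta)m$, and let $N\geq n_0$. Subadditivity and monotonicity give $\varphi(N,Km)\leq(\alpha+\eta)Km$. Hence, by \eqref{subadd}, for each $M\geq1$,
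\begin{align*}
\sum_{i=0}^{m-1}\E\,\Delta(N+iK,M)&=\varphi(N,M)-\varphi(N+Km,M)\\
&\leq(\alpha+\eta)Km-\bigl(\varphi(N,M+Km)-\varphi(N,M)\bigr).
\end{align*}
Since $\varphi(N,M)\geq\alpha M$ for every $M$, we must have
\[
\limsup_{M\to\infty}\bigl(\varphi(N,M+Km)-\varphi(N,M)\bigr)\geq\alpha Km.
\]
Let $D(n)=\liminf_M\Delta(n,M)$. Fatou's lemma now gives $\sum_{i=0}^{m-1}\E\,D(N+iK)\leq\eta Km$, so $\E\,D(n)\leq\eta K$ for some $n\geq N$. As $N\geq n_0$ and $\eta>0$ were arbitrary, $\liminf_n\E\,D(n)=0$. A second application of Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F}]
The distance $\rho_a$ decreases as $a$ increases, so it suffices to treat rational $a$. Let $Y$ be a countable dense subset of $X\setminus\{o\}$. After discarding a null set, we can assume that the conclusions of Lemmas~\ref{length} and~\ref{loss} hold for all $x\in Y$, all $K\geq1$, and all rational $p\geq1$.

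The exponentially strict maps form an $F_\sigma$ set. By the Poincar\'e recurrence theorem, almost surely, if $R_{0,n}$ is exponentially strict then so is $R_{-K,-K+n}$ for some $K\geq n$. In that case $f=R_{-K,0}$ is exponentially strict too, by Lemma~\ref{basic}(i). We fix an outcome for which this happens, and we increase the exponent $b$ of $f$ to an integer.

Let $x\in Y$, and let $\Gamma\colon[0,+\infty)\to X$ be the concatenation of all the paths $R_n\circ\gamma_n$, for $n\geq0$. We claim that $\Gamma(t)$ converges in $\overline X_a$ as $t\to+\infty$.

Suppose first that, for some $r$, we have $\|\Gamma(t)\|\leq r$ for arbitrarily large $t$. Lemmas~\ref{basic}(ii) and~\ref{length} show that $\int_\Gamma e^{-b\|\cdot\|}\,ds<+\infty$. So the part of $\Gamma$ in the ball $\{\|\cdot\|\leq r+1\}$ has finite length, and $\Gamma$ can travel from $\{\|\cdot\|\leq r\}$ to the complement of that ball only finitely often. Thus $\Gamma$ eventually stays in the ball. It therefore has finite length and converges in $X$.

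Suppose instead that $\|\Gamma(t)\|\to+\infty$. Let $p=1+2b/a$, so that $f$ satisfies \eqref{defect}. Given $\varepsilon>0$, take $r$ from Proposition~\ref{key}. By Lemma~\ref{loss}, there is $n$ such that $\Delta(n,m)\leq1$ for infinitely many $m$, and $n$ can be taken so large that all the paths $\Gamma_0(n,m)$ lie in $\{\|\cdot\|>r\}$. For these values of $m$, Proposition~\ref{key} shows that $\Gamma_0(n,m)$ stays within $\rho_a$-distance $\varepsilon$ of $R_n(o)$. Letting $m\to\infty$, we see that a whole tail of $\Gamma$ has $\rho_a$-diameter at most $2\varepsilon$. This proves the claim.

Both $R_n(o)$ and $R_n(x)$ lie on $R_n\circ\gamma_n$, so they converge to the same point of $\overline X_a$, for every $x\in Y$. Each $R_n$ is $1$-Lipschitz from $(X,d)$ to $(X,\rho_a)$, and $Y$ is dense in $X$, so $\{R_n\}$ converges to this point uniformly on compact sets.
\end{proof}

\section{Convergence of stationary systems of holomorphic maps}\label{s5}

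Here we deduce Theorems~\ref{A} and~\ref{E} and Corollaries~\ref{D} and~\ref{G}. A hyperbolic Riemann surface $X$ is a proper geodesic space. For $f\in\Hol(X,X)$, let $f^\#(z)$ be the norm of $df_z$ in the hyperbolic metric. By the Schwarz--Pick lemma, $f^\#<1$ everywhere unless $f$ is a covering map. We also use the inequality
\begin{equation}\label{harnack}
1-f^\#(w)\leq2e^{4\omega_X(z,w)}\bigl(1-f^\#(z)\bigr)\quad\text{for $z,w\in X$,}
\end{equation}
which is \cite[Corollary~3.8]{AbSh2026} and comes from the distortion theorem \cite[Theorem~11.2]{BeMi2007}.

\begin{lemma}\label{holstrict}
If $f\in\Hol(X,X)$ is not a covering map, then it is exponentially strict.
\end{lemma}

\begin{proof}
Suppose that $\omega_X(x,y)\leq1$. By \eqref{harnack} with $w=o$, at each point of a shortest geodesic from $x$ to $y$ we have $f^\#\leq1-ce^{-4\|x\|}$, where $c=\frac12e^{-4}(1-f^\#(o))>0$. Integration along this geodesic gives \eqref{strict} with $b=4$.
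\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The self-coverings of $\D$ are its automorphisms. So if $f_n\notin\Aut(\D)$, then $R_n$ is exponentially strict, by Lemmas~\ref{holstrict} and~\ref{basic}(i). Take $o=0$. Euclidean and hyperbolic arc length are related by
\[
|dz|=(1-|z|^2)\,ds\leq4e^{-2\omega(0,z)}\,ds,
\]
so $|z-w|\leq4\rho_2(z,w)$. The result now follows from Theorem~\ref{F} with $a=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
We use the standard comparison of the two orders of composition (see \cite{DiFr1999}). The reversed sequence $f_0,f_{-1},f_{-2},\dots$ is also integrable and ergodic, and almost surely it contains a map that is not an automorphism. By Theorem~\ref{A}, the maps $f_0\circ f_{-1}\circ\dots\circ f_{1-n}$ converge almost surely to a constant. The $n$-th of these maps has the same law as $L_n$, so we can take $\mu$ to be the law of that constant.
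\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By Lemmas~\ref{holstrict} and~\ref{basic}(i) and Theorem~\ref{F}, almost surely either (i) holds or $\{R_n\}$ converges to a constant in every $\overline X_a$. If the constant lies in $X$, then (ii) holds. Otherwise it is at positive $\rho_a$-distance from each compact subset of $X$, and (iii) holds.

Now let $X$ be a domain of the kind described. It has finitely many ends. Each has a neighbourhood with a conformal coordinate $\zeta$ ranging over $\{r<|\zeta|<1\}$ or $\{0<|\zeta|<r\}$, in which the end is $|\zeta|=1$ or $\zeta=0$, respectively. Adding these circles and points gives a compact bordered surface $X^*$. By Carath\'eodory's extension theorem, the identity map of $X$ extends continuously from $X^*$ to $X\cup\partial X$.

Near the two kinds of end, the hyperbolic metric is comparable to
\[
\frac{|d\zeta|}{1-|\zeta|}\quad\text{and}\quad\frac{|d\zeta|}{|\zeta|\log(1/|\zeta|)},
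\]
respectively. The hyperbolic distance from $o$ is therefore at most a constant multiple of $-\log(1-|\zeta|)$ or $\log\log(1/|\zeta|)$. Consequently, for some $a,C>0$, the length element of a fixed smooth metric on $X^*$ is at most $Ce^{-a\|\cdot\|}\,ds$ throughout $X$. So the identity map also extends continuously from $\overline X_a$ to $X^*$, and the last assertion of the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{G}]
Let $d$ be the Kobayashi distance, which is the integrated form of $\kappa_\Omega$. There is $C>0$ such that
\[
\bigl|\,\|z\|+\tfrac12\log\delta(z)\bigr|\leq C\quad\text{and}\quad|v|\leq C\delta(z)^{1/2}\kappa_\Omega(z;v)
\]
for all $z$ and $v$; see \cite[Chapter~2.3]{Ab1989} and \cite{Gr1975}. In particular, $(\Omega,d)$ is a proper length space, so it is geodesic. If $d(z,w)\leq1$, then $\delta$ is uniformly comparable to $e^{-2\|z\|}$ on all curves from $z$ to $w$ of Kobayashi length at most $2$. Integrating along such curves and taking the infimum, we find that a map satisfying \eqref{kob} is exponentially strict with exponent $2b$, and also that
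\[
|z-w|\leq C'e^{-\|z\|}d(z,w)\quad\text{whenever $d(z,w)\leq1$.}
\]
Summing the last inequality over fine partitions of a curve gives $|z-w|\leq C'\rho_1(z,w)$ for all $z,w\in\Omega$. Now apply Lemma~\ref{basic}(i) and Theorem~\ref{F} with $a=1$.
\end{proof}

\begin{remark}\label{ball}
In the unit ball, $\kappa_\Omega(z;v)^2=Q_z(v)/(1-|z|^2)^2$, where $Q_z(v)=(1-|z|^2)|v|^2+|\langle v,z\rangle|^2$. Suppose that a self-map $f$ is holomorphic near the closed ball and strictly decreases the Kobayashi length of every nonzero tangent vector. The real analytic function
\[
H(z,v)=(1-|f(z)|^2)^2Q_z(v)-(1-|z|^2)^2Q_{f(z)}\bigl(df_z(v)\bigr)
\]
on the compact set $\{|z|\leq1,\ |v|=1\}$ is then positive where $|z|<1$. The \L{}ojasiewicz inequality \cite[Theorem~6.4]{BiMi1988} gives $H\geq c(1-|z|^2)^b$ for some $b,c>0$. Since $Q_z(v)\leq1$, the ratio $\kappa_\Omega(f(z);df_z(v))^2/\kappa_\Omega(z;v)^2$ is at most $1-H(z,v)$. Thus $f$ satisfies \eqref{kob}.
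\end{remark}

\section{The random Wolff point}\label{s6}

In this section we prove Theorem~\ref{C}. For $\sigma\in\partial\D$, let $P(z,\sigma)=(1-|z|^2)/|\sigma-z|^2$, and note that $P(z,\sigma)\leq e^{2\omega(0,z)}$. We use the following parts of Julia's lemma and the Julia--Wolff--Carath\'eodory theorem \cite[Chapter~2]{Ab2022}. Let $f\in\Hol(\D,\D)$ and $\sigma,\sigma'\in\partial\D$.
\begin{enumerate}[label=(J\arabic*),leftmargin=30pt]
\item If $z_n\to\sigma$, $f(z_n)\to\sigma'$, and $u=\liminf_n\bigl(\omega(0,z_n)-\omega(0,f(z_n))\bigr)$ is finite, then $f(\sigma)=\sigma'$ and $f'(\sigma)$ is finite, with $\log|f'(\sigma)|\leq2u$.
\item If $f(\sigma)=\sigma'$ and $f'(\sigma)$ is finite, then $(1-|f(r\sigma)|^2)/(1-r^2)\to|f'(\sigma)|$ as $r\to1$, and the harmonic function $|f'(\sigma)|P(f(z),\sigma')-P(z,\sigma)$ is nonnegative. It is positive everywhere unless $f\in\Aut(\D)$.
\end{enumerate}
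Taking $z=0$ in (J2) gives $\log|f'(\sigma)|\geq-2\omega(0,f(0))$. So the logarithms of the angular derivatives in Theorem~\ref{C} have integrable negative parts. We also need a standard fact about coboundaries.

\begin{lemma}\label{cob}
Let $\{(g_k,h_k)\}$ be an ergodic sequence in $\mathbb R^2$ with $\E|h_1|<+\infty$, and suppose that $D_k=h_k+g_k-g_{k-1}\geq0$. Then $\E D_1=\E h_1$, and $g_n/n\to0$ almost surely.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $(g_n-g_0)/n$ converges almost surely to $\E D_1-\E h_1\in(-\infty,+\infty]$. It converges to $0$ in probability, because all the $g_n$ have the same law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By ergodicity, almost surely $f_n\notin\Aut(\D)$ for arbitrarily large $n$. So the limits $\tau_k$ exist, by Theorem~\ref{A}, and $\{(f_k,\tau_k)\}$ is ergodic. If $\tau_k\in\D$, then $\tau_{k-1}=f_k(\tau_k)\in\D$. Hence either all the $\tau_k$ lie in $\D$ almost surely, or they all lie in $\partial\D$ almost surely.

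\medskip\noindent\emph{Interior points.} Let $\{(f_k,\sigma_k)\}$ be ergodic, with $\sigma_k\in\D$ and $f_k(\sigma_k)=\sigma_{k-1}$. We prove the estimate in (i) with $\sigma_k$ in place of $\tau_k$. This gives both (i) and the interior case of the converse.

Lemma~\ref{cob}, with $g_k=\omega(0,\sigma_k)$ and $h_k=\omega(0,f_k(0))$, shows that $\omega(0,\sigma_n)=o(n)$. Let $s_k=f_k^\#(\sigma_k)$; this is at most $1$, and it is less than $1$ with positive probability. For $w\in\D$ put $t=\tanh\omega(w,\sigma_k)$ and
\[
V_k(w)=e^{2\omega(w,\sigma_k)}-1=\frac{2t}{1-t}.
\]
If a self-map $f$ of $\D$ fixes $0$ and $s=|f'(0)|$, then the Schwarz--Pick lemma for $f(z)/z$ gives $|f(z)|\leq|z|(|z|+s)/(1+s|z|)$. After moving $\sigma_k$ and $\sigma_{k-1}$ to $0$ by automorphisms, we deduce that
\begin{equation}\label{contract}
V_{k-1}\bigl(f_k(w)\bigr)\leq\frac{s_k+t}{1+t}V_k(w)\leq\min\Bigl\{\frac{1+s_k}2,\,s_k+t\Bigr\}V_k(w).
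\end{equation}
Fix a rational $\eta\in(0,1)$ and let $l=\lfloor(1-\eta)n\rfloor$. For $z\in\D$, the first bound in \eqref{contract} and Birkhoff's theorem give
\[
V_l\bigl(R_{l,n}(z)\bigr)\leq e^{o(n)}\prod_{k=l+1}^n\frac{1+s_k}2\to0.
\]
So, for large $n$, we have $\tanh\omega(R_{k,n}(z),\sigma_k)\leq\eta$ for all $k\leq l$, and the second bound gives
\[
2\omega\bigl(R_n(z),\sigma_0\bigr)\leq V_0\bigl(R_n(z)\bigr)\leq\prod_{k=1}^l(s_k+\eta).
\]
Thus the upper limit in (i) is at most $(1-\eta)\E\log(s_1+\eta)$. As $\eta\to0$, this tends to $\E\log s_1\in[-\infty,0)$.

\medskip\noindent\emph{Boundary limits.} Suppose that the $\tau_k$ lie in $\partial\D$. The points $z_n=R_{1,n}(0)$ satisfy $z_n\to\tau_1$ and $f_1(z_n)=R_n(0)\to\tau_0$. Let
\[
u_n=\omega(0,z_n)-\omega\bigl(0,f_1(z_n)\bigr)\geq-\omega\bigl(0,f_1(0)\bigr)
\]
and $e_n=\E\,\omega(0,R_n(0))$. Then $\E u_n=e_{n-1}-e_n$ and $e_n/n\to\lambda$. By Fatou's lemma,
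\[
\E\liminf_nu_n\leq\liminf_n\E u_n\leq-\lambda.
\]
By (J1), almost surely $f_1(\tau_1)=\tau_0$ and $f_1'(\tau_1)$ is finite, and $\E\log|f_1'(\tau_1)|\leq-2\lambda$. The same holds for every index, by stationarity. Applying (J2) $n$ times gives
\[
e^{2\omega(0,R_n(0))}\geq P\bigl(R_n(0),\tau_0\bigr)\geq\prod_{k=1}^n|f_k'(\tau_k)|^{-1}.
\]
Taking logarithms and means, we obtain $2e_n/n\geq-\E\log|f_1'(\tau_1)|$. Letting $n\to\infty$ proves (ii).

\medskip\noindent\emph{The boundary case of the converse.} Let $\sigma_k\in\partial\D$ be as in the statement, and let $\beta_k=|f_k'(\sigma_k)|$. The sequence $\{(f_k,\sigma_k,\tau_k)\}$ is ergodic, and $\sigma_k=\tau_k$ implies $\sigma_{k-1}=\tau_{k-1}$. So if the conclusion fails, then almost surely $\sigma_k\neq\tau_k$ for all $k$. By (J2), the harmonic function
\[
v_k(z)=\beta_kP\bigl(f_k(z),\sigma_{k-1}\bigr)-P(z,\sigma_k)
\]
is nonnegative, and it is positive when $f_k\notin\Aut(\D)$.

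In case (i), we evaluate $v_k$ at $\tau_k$, and we set $h_k=\log\beta_k$ and $g_k=-\log P(\tau_k,\sigma_k)$. In case (ii), Harnack's inequality gives $v_k(r\tau_k)/(1-r^2)\geq v_k(0)/4$, and letting $r\to1$ yields
\[
\frac{\beta_k|f_k'(\tau_k)|}{|\sigma_{k-1}-\tau_{k-1}|^2}-\frac1{|\sigma_k-\tau_k|^2}\geq\frac{v_k(0)}4.
\]
Here we set $h_k=\log(\beta_k|f_k'(\tau_k)|)$ and $g_k=2\log|\sigma_k-\tau_k|$. In both cases $D_k=h_k+g_k-g_{k-1}$ is nonnegative, and positive with positive probability, while $h_1$ is integrable and $\E h_1\leq0$. This contradicts Lemma~\ref{cob}.
\end{proof}

\section{Examples of divergent right iterated function systems}\label{s7}

We finish by showing that the integrability hypothesis is sharp.

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\xi_1,\xi_2,\dots$ be independent symmetric real random variables such that $|\xi_n|$ has law $\nu$, and let
\[
f_n(z)=\frac{z^3+\tanh\xi_n}{1+z^3\tanh\xi_n}.
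\]
These are Blaschke products of degree $3$, and $\omega(0,f_n(0))=|\xi_n|$. In the coordinate $x=\artanh z$ on $(-1,1)$, the map $f_n$ becomes $x\mapsto\xi_n+g(x)$, where $g(x)=\artanh(\tanh^3x)$. We have
\[
e^{2(x-g(x))}=\frac{1+z+z^2}{1-z+z^2}\in[\tfrac13,3],
\]
so $|g(x)-x|\leq1$. Consequently
\[
|\artanh R_n(0)-W_n|\leq n,\quad\text{where $W_n=\xi_1+\dots+\xi_n$.}
\]
Since $\nu$ has infinite mean, the Borel--Cantelli lemma gives $\limsup|\xi_n|/n=+\infty$ almost surely, and hence $\limsup|W_n|/n=+\infty$. The events $\{\limsup W_n/n=+\infty\}$ and $\{\liminf W_n/n=-\infty\}$ have equal probability, by symmetry, and this probability is $0$ or $1$, by Kolmogorov's zero--one law. So both occur almost surely. Therefore $\{R_n(0)\}$ accumulates at both $1$ and $-1$.
\end{proof}

\end{document}
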